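\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fast-reaction limits without a conservation law for reaction-diffusion systems with two mobile reactants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit as $k\to\infty$ of the system $u_t=d_u\Delta u-kF(u,v)$, $v_t=d_v\Delta v-kG(u,v)$ on $\R^N$, with $d_u,d_v>0$, for a wide class of reaction terms that need be neither proportional nor of gradient type. The class includes every finite family of irreversible mass-action reactions between two substances. The system need not conserve any combination of $u$ and $v$, but its limit does: the reactants segregate, and $u-\theta v$ solves a scalar nonlinear diffusion equation. The effective stoichiometric ratio $\theta$ is selected by a one-dimensional layer problem and depends in general on the diffusion coefficients. Convergence is locally uniform for positive times, with no assumption on the regularity of the free boundary. We deduce a classification of the limits for power-law kinetics, apart from one borderline family, and long-time convergence to self-similar profiles for fixed $k$.
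\end{abstract}

\maketitle

\section{Introduction}

\noindent The system
\begin{equation}\label{proto}
\begin{aligned}
u_t&=d_u\Delta u-k\,(2u^2v+uv^2),\\
v_t&=d_v\Delta v-k\,(u^2v+2uv^2)
\end{aligned}
\end{equation}
describes the concentrations of two diffusing substances $A$ and $B$ that can combine in two ways,
$$2A+B\stackrel{k}{\rightarrow}C,\qquad A+2B\stackrel{k}{\rightarrow}D .$$
For large $k$ one expects $A$ and $B$ to occupy separate regions and to react only in a thin layer between them. To predict how this layer moves, one has to know how much of $A$ it consumes per unit of $B$. For a single reaction the answer is read from the chemical equation, and a linear combination of the two differential equations is free of $k$. No such combination exists in \eqref{proto}.

\medskip
\noindent The classical theory of fast-reaction limits rests on that cancellation. It is used by Evans \cite{Ev}, by Hilhorst, van der Hout and Peletier \cite{HHP}, and by Dancer, Hilhorst, Mimura and Peletier \cite{DHMP}. Crooks and Hilhorst \cite{CH}, whose paper is our starting point, treat a general monotone reaction term on the line and the half-line. They obtain self-similar limits both as $k\to\infty$ and as $t\to\infty$, and observe that the form of these limits comes from having the same reaction term in both equations. That structure is kept in the extension to nonlinear diffusion \cite{CD} and in the general framework of Murakawa \cite{Mu}, who singles out systems with different reaction terms as far from understood.

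Progress on such systems has been of two kinds. When one reactant is immobile, Iida, Monobe, Murakawa and Ninomiya \cite{IMMN} found that power-law kinetics can give vanishing, moving or immovable interfaces, and Tsukamoto \cite{T1,T2,T3,T4} has carried that line of work much further. When both reactants diffuse and the coupling is of gradient type, as for the terms $uv^2$ and $u^2v$, the limit can be found by variational methods \cite{CL,DWZ}. For two mobile reactants with neither proportional nor gradient structure we know of no earlier identification of the interface law, even for \eqref{proto} in one dimension.

\medskip
\noindent Here we study, for any $N\ge1$ and $d_u,d_v>0$, the problem
$$
(P^k)\left\{\begin{array}{ll}
u_t=d_u\Delta u-kF(u,v)&\mbox{in }\R^N\times(0,\infty),\\[2pt]
v_t=d_v\Delta v-kG(u,v)&\mbox{in }\R^N\times(0,\infty),\\[2pt]
u(\cdot,0)=u_0^k,\quad v(\cdot,0)=v_0^k&\mbox{in }\R^N .
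\end{array}\right.
$$
The functions $F,G:[0,\infty)^2\to[0,\infty)$ are continuous and satisfy the following hypotheses.
\begin{itemize}
\item[(H1)] $F$ and $G$ are non-decreasing in each variable and vanish exactly when $uv=0$. For some $q\ge1$ and all $\lambda\ge1$, $F(\lambda u,\lambda v)\le\lambda^qF(u,v)$ and $G(\lambda u,\lambda v)\le\lambda^qG(u,v)$.
\item[(H2)] For some $p>0$, $\lambda^{-p}F(\lambda u,\lambda v)\to F_0(u,v)$ and $\lambda^{-p}G(\lambda u,\lambda v)\to G_0(u,v)$ locally uniformly on $[0,\infty)^2$ as $\lambda\to0$, where $F_0(1,1),G_0(1,1)>0$.
\item[(H3)] For some $\sigma\in(0,1]$, on each bounded subset of $(0,\infty)^2$ there is a constant $K$ with
$$G\le K(v/u)^{1-\sigma}F\quad\mbox{if }u\le v,\qquad F\le K(u/v)^{1-\sigma}G\quad\mbox{if }v\le u.$$
\end{itemize}
Hypothesis (H2) says that the two terms have the same order at the origin, and (H3) that a trace of one reactant cannot destroy a finite amount of the other. All three hold, with $\sigma=1$, for any finite family of mass-action reactions $a_jA+b_jB\to C_j$ with $a_j,b_j>0$, that is, for
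$$F=\sum_j a_j\kappa_ju^{a_j}v^{b_j},\qquad G=\sum_j b_j\kappa_ju^{a_j}v^{b_j},\qquad \kappa_j>0.$$
Fractional orders are allowed. On the initial data we assume:
\begin{itemize}
\item[(H4)] $u_0^k,v_0^k:\R^N\to[0,M]$ are continuous, and converge as $k\to\infty$ to functions $u_0,v_0$, locally uniformly outside a closed set $\Sigma$ of measure zero.
\end{itemize}
Thus $u_0$ and $v_0$ may have jumps and may overlap.

\medskip
\noindent The limit is governed by the layer problem
$$
(P^{layer})\left\{\begin{array}{l}
d_uU''=F_0(U,V),\quad d_vV''=G_0(U,V)\quad\mbox{on }\R,\\[2pt]
U,V\ge0,\quad U\not\equiv0,\quad V\not\equiv0,\quad U(-\infty)=V(+\infty)=0 .
\end{array}\right.
$$
We show in Theorem \ref{thmtheta} that it has solutions, and that the number
\begin{equation}\label{theta}
\theta=\frac{\int_\R F_0(U,V)\,d\xi}{\int_\R G_0(U,V)\,d\xi}\in(0,\infty)
\end{equation}
is the same for all of them. Write $w^\pm=\max\{\pm w,0\}$ and $\D(w)=d_uw^+-d_vw^-$. Our main result, Theorem \ref{thmmain}, is that solutions of $(P^k)$ satisfy
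$$u^k\to w^+,\qquad v^k\to w^-/\theta\qquad\mbox{locally uniformly in }\R^N\times(0,\infty),$$
where $w$ is the unique bounded weak solution of
$$(P^{limit})\qquad w_t=\Delta\D(w),\qquad w(\cdot,0)=w_0 ,$$
with $w_0=\hat u-\theta\hat v$. Here $(\hat u,\hat v)(x)$ is the state to which the kinetics $\dot u=-F$, $\dot v=-G$ drive $(u_0,v_0)(x)$. It equals $(u_0,v_0)$ if $u_0v_0=0$.

So a conservation law that is absent for finite $k$ appears in the limit. Its coefficient $\theta$ is not a property of the kinetics alone. In \eqref{proto}, for instance, $\theta\to2$ as $d_u/d_v\to0$ and $\theta\to\frac12$ as $d_u/d_v\to\infty$. The products $C$ and $D$ are formed in the limiting proportion $(2\theta-1):(2-\theta)$ at all positive times, whatever the shape of the interface.

\medskip
\noindent For the power laws
\begin{equation}\label{power}
F=\kappa_1u^{m_1}v^{m_2},\quad G=\kappa_2u^{m_3}v^{m_4},\qquad r:=m_3-m_1+1,\quad s:=m_2-m_4+1,
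\end{equation}
with $\kappa_i,m_i>0$ and segregated data, Theorem \ref{thmpower} gives the limit whenever $\max\{r,s\}\ne0$. If $r=s>0$, both reactants survive and
\begin{equation}\label{thetapower}
\theta=\theta_0\,(\kappa_1/\kappa_2)^{1/r}(d_u/d_v)^{1-1/r},
\end{equation}
where $\theta_0$ depends only on the exponents. If $r\neq s$ and $\max\{r,s\}>0$, one reactant disappears at once and the other diffuses freely. If $r,s<0$, both disappear. In particular neither (H2) nor (H3) can be omitted from the main theorem.

For fixed $k$ we obtain convergence to self-similar profiles as $t\to\infty$. On the line these are the profiles of \cite{CH}, with the far-field concentration $V_0$ of $B$ replaced by $\theta V_0$. Formula \eqref{thetapower} then shows that faster diffusion favours invasion when $r<2$ and opposes it when $r>2$.

\medskip
\noindent The $L^1$-contraction and the weak formulation used in \cite{CH} are not available here. We work instead with the half-relaxed limits of Barles and Perthame \cite{BP}, and compare solutions with moving layers, in the spirit of Barles and Souganidis \cite{BS}. Viscosity methods have been applied to segregation with Lotka--Volterra coupling in \cite{Q,CMST}. Two cases of $(P^{layer})$ are well known: the front of G\'alfi and R\'acz \cite{GR}, and the system $U''=UV^2$, $V''=U^2V$ of \cite{BLWZ,BTWW}. Both have a first integral. We replace it by the tail estimate of Lemma \ref{lemapriori}, and obtain uniqueness of $\theta$ by the sliding method \cite{BN}.

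The free boundary of $w$ is smooth where it is flat \cite{KS}, but it can change topology, so we cannot assume it to be regular. Points where a test function has zero gradient are handled by a device of Barles and Georgelin \cite{BG}. We then enclose $\D(w)$ between classical solutions of Bellman equations, which removes the need for any information on the free boundary. We do not treat $d_v=0$, domains with boundary, or the case $\max\{r,s\}=0$ of \eqref{power}.

\medskip
\noindent Section 2 deals with the layer problem and Section 3 with barriers for $(P^k)$. The limit $k\to\infty$ is taken in Section 4, and the limit $t\to\infty$ in Section 5.

A solution of $(P^k)$ is a pair with values in $[0,M]^2$ that is continuous for $t\ge0$ and satisfies the equations classically for $t>0$. Solutions exist by standard arguments if $F$ and $G$ are locally H\"older continuous. Our results apply to every solution, so uniqueness is not needed. The letters $c,C$ denote positive constants independent of $k$, and statements involving $k$ are meant for $k$ large. We often use the following consequence of (H1), and its analogue for $G$:
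\begin{equation}\label{doubling}
F(\lambda_1u,\lambda_2v)\le\max\{1,\lambda_1,\lambda_2\}^q\,F(u,v).
\end{equation}
With monotonicity, it shows that $F$ and $G$ are locally Lipschitz in $(0,\infty)^2$.

\section{The reaction layer: problem $(P^{layer})$}

\subsection{A priori estimates}
The functions $F_0,G_0$ are homogeneous of degree $p$, and satisfy (H1) and (H3) with a single constant $K$ on the whole quadrant. Hence $(P^{layer})$ is invariant under translations and under
\begin{equation}\label{scaling}
(U,V)(\xi)\mapsto\lambda\,(U,V)(\lambda^{(p-1)/2}\xi),\qquad\lambda>0,
\end{equation}
which multiplies slopes by $\lambda^{(p+1)/2}$. The basic estimate does not need homogeneity.

\begin{lemma}\label{lemapriori}
Let $f,g$ be continuous and satisfy (H1). Suppose that they satisfy (H3) with constant $K$ for $0<u,v\le L$, where $L\le\infty$, and that $f(1,1),g(1,1)\in[1/K,K]$. Let $0\le U,V\le L$ solve $U''=f(U,V)$, $V''=g(U,V)$ on an interval $I\ni0$. Assume that $U(0)=V(0)=1$, that $U\to0$ at the left end of $I$ and $V\to0$ at the right end, and that $\sup U,\sup V>5$. Then, with $c,C$ depending only on $K,q,\sigma$,
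\begin{equation}\label{apriori}
\begin{aligned}
c\le U'\le C,&\qquad U''\le C(1+|\xi|)^{-1-\sigma}&&\mbox{for }\xi\ge0,\\
c\le -V'\le C,&\qquad V''\le C(1+|\xi|)^{-1-\sigma}&&\mbox{for }\xi\le0 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Both functions are convex, so $U'\ge0\ge V'$. For $\xi\le0$ we have $(U'^2)'\ge2f(U,1)U'$, and hence $U'(0)^2\ge f(\frac12,\frac12)\ge c$. Similarly $V'(0)^2\ge c$.

Let $A=\max\{U'(0),-V'(0)\}$. By symmetry we may suppose that $A=U'(0)$. On $I\cap[-2/A,0]$, as long as $V\le5$, we have $V''\le g(1,5)$ and so $V\le3+2g(1,5)/A^2$. If $A$ is large, it follows that $V<5$ on this set, and therefore $[-2/A,0]\subset I$. But then $U(-2/A)\le-1+2f(1,5)/A^2<0$. Thus $A\le C$. Where $1\le U\le2$ we have $U''\le f(2,1)$, and so $U'\le C$ there too.

Now fix $\xi$ with $U(\xi)\ge2$ and $\Phi:=U''(\xi)>0$, and put $l=U(\xi)/(2U'(\xi))$. By convexity $l\le\xi$, and on $[\xi-l,\xi]$ we have $U(\xi)/2\le U\le U(\xi)$ and $0<V(\xi)\le V\le1$. On this interval (H3) and \eqref{doubling} give
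$$V''\ge K^{-1}(V/U)^{1-\sigma}f(U,V)\ge\Lambda V^{1-\sigma},\qquad\Lambda:=c\,U(\xi)^{\sigma-1}\Phi .$$
Multiplying by $V'<0$ and integrating up to $\xi$, we find
$$V'^2\ge\Lambda\big(V^{2-\sigma}-V(\xi)^{2-\sigma}\big)\ge\Lambda\big(V-V(\xi)\big)^{2-\sigma}.$$
Hence $l\le\Lambda^{-1/2}\int_0^1y^{\sigma/2-1}dy$, which says that
$$U''\le C\,U'^2\,U^{-1-\sigma}\qquad\mbox{wherever }U\ge2.$$
So $(\log U')'\le CU^{-1-\sigma}U'$, and integration gives $U'\le C$. Since $U\ge1+c\xi$, the first line of \eqref{apriori} follows. The second is symmetric.
\end{proof}

Our barriers will be built from solutions of the two-point problem
\begin{equation}\label{interval}
\begin{gathered}
d_uP''=kF(P,Q),\quad d_vQ''=kG(P,Q)\quad\mbox{for }-S<y<S,\\
P(-S)=Q(S)=0,\quad P(S)=a,\quad Q(-S)=b .
\end{gathered}
\end{equation}

\begin{lemma}\label{leminterval}
Given $S,a,b>0$, problem \eqref{interval} has a non-negative solution $(P_k,Q_k)$. We have $P_k'\ge0\ge Q_k'$, each inequality being strict where the function concerned is positive. The graphs cross at a point $y_k$, at a height $h_k$ with $c\le kh_k^{p+1}\le C$, and
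\begin{equation}\label{intervalest}
\begin{aligned}
c\le P_k'\le C,&\qquad P_k''\le Ch_k^\sigma|y-y_k|^{-1-\sigma}&&\mbox{for }y>y_k,\\
c\le -Q_k'\le C,&\qquad Q_k''\le Ch_k^\sigma|y-y_k|^{-1-\sigma}&&\mbox{for }y<y_k .
\end{aligned}
\end{equation}
Every sequence $k\to\infty$ has a subsequence along which $y_k\to y_*$ and, uniformly on $[-S,S]$,
$$P_k\to U'(+\infty)\,(y-y_*)^+,\qquad Q_k\to-V'(-\infty)\,(y-y_*)^-,$$
for some solution $(U,V)$ of $(P^{layer})$.
\end{lemma}

\begin{proof}
Truncate the arguments of $F$ and $G$ to $[0,a]\times[0,b]$ and apply Schauder's theorem. The resulting functions are convex, and affine where negative, so they take values in this rectangle. Convexity also gives the monotonicity. The crossing height is positive, since otherwise $P_kQ_k\equiv0$ and both functions would be affine, contrary to the boundary conditions.

As at the start of the previous proof, $P_k'(y_k)^2\ge ckh_kF(h_k,h_k)$ and $Q_k'(y_k)^2\ge ckh_kG(h_k,h_k)$. By convexity, one of these slopes has modulus at most $\max\{a,b\}/S$. Hence $h_k\to0$, and $\Lambda_k:=(kh_k^{p+1})^{1/2}\le C$ by (H2). The functions
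$$(U_k,V_k)(\xi)=h_k^{-1}(P_k,Q_k)(y_k+h_k\xi/\Lambda_k)$$
solve $d_uU_k''=h_k^{-p}F(h_kU_k,h_kV_k)$ and $d_vV_k''=h_k^{-p}G(h_kU_k,h_kV_k)$. Lemma \ref{lemapriori} applies to them with constants independent of $k$. In particular $P_k'\le C\Lambda_k$, so $\Lambda_k\ge c$, and \eqref{intervalest} follows from \eqref{apriori}.

Since $U_k$ and $V_k$ have bounded slopes and reach the values $a/h_k$ and $b/h_k$, their intervals of definition exhaust $\R$. Along a subsequence, $y_k\to y_*$, $\Lambda_k\to\Lambda>0$ and $(U_k,V_k)\to(U,V)$ in $C^1_{loc}(\R)$. The limit solves the equations of $(P^{layer})$. Also $V(+\infty)=0$, because $V$ is non-increasing and $d_vV''\ge G_0(1,V)$ for $\xi\ge0$. Likewise $U(-\infty)=0$. By \eqref{apriori},
$$0\le U_k'(\xi')-U_k'(\xi)\le C(1+\xi)^{-\sigma}\qquad\mbox{for }\xi'\ge\xi\ge0,$$
so $P_k'(y)\to\Lambda U'(+\infty)$ for each $y>y_*$, while $P_k\le h_k$ to the left of $y_k$. The same reasoning applies to $Q_k$. The factor $\Lambda$ is absorbed by \eqref{scaling}.
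\end{proof}

\subsection{Existence and uniqueness of the ratio $\theta$}

\begin{theorem}\label{thmtheta}
Problem $(P^{layer})$ has a solution. For every solution, the fluxes
$$\alpha:=d_uU'(+\infty)=\int_\R F_0(U,V)\,d\xi,\qquad\beta:=-d_vV'(-\infty)=\int_\R G_0(U,V)\,d\xi$$
are finite and positive, and $\theta=\theta(F_0,G_0):=\alpha/\beta$ does not depend on the solution. Moreover, $\theta$ is continuous under locally uniform convergence of $(F_0,G_0)$ within the class of $p$-homogeneous pairs that satisfy (H1) and (H3) with fixed constants.
\end{theorem}

\begin{proof}
Existence is contained in Lemma \ref{leminterval}. In any solution, $U$ and $V$ are convex, monotone and unbounded, and they cross at a positive height. After a translation and \eqref{scaling}, Lemma \ref{lemapriori} applies, and so $0<\alpha,\beta<\infty$.

Suppose that two solutions have $\alpha_1/\beta_1<\alpha_2/\beta_2$. By \eqref{scaling} we may arrange that $\alpha_1<\alpha_2$ and $\beta_1>\beta_2$, and by translation that $U_1(0)=V_1(0)>0$. Put $(U^\tau,V^\tau)=(U_2,V_2)(\cdot+\tau)$ and
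$$\mathcal T=\{\tau:\ U^\tau>U_1\mbox{ on }[0,\infty),\ \ V^\tau<V_1\mbox{ on }(-\infty,0]\}.$$
Because the slopes at infinity are strictly ordered, $\mathcal T$ is open and contains all large $\tau$. It is bounded below, since $U_2(-\infty)=0$. Let $\tau=\inf\mathcal T$. The two inequalities then hold in the non-strict sense.

On $(-\infty,0]$ the function $U_1-U^\tau$ is convex wherever it is positive, by monotonicity of $F_0$. It tends to $0$ at $-\infty$ and is non-positive at $0$, so it is non-positive throughout. In the same way $V^\tau\le V_1$ on $[0,\infty)$. Thus $E:=U^\tau-U_1\ge0$ and $V^\tau\le V_1$ on $\R$. On the open half-line $\{U_1>0\}$,
$$d_uE''\le F_0(U^\tau,V_1)-F_0(U_1,V_1)\le\big((1+E/U_1)^p-1\big)F_0(U_1,V_1)\le C(\xi)E,$$
with $C(\xi)$ locally bounded. Since $E\to\infty$ at $+\infty$, the strong maximum principle gives $E>0$ on $[0,\infty)$. Similarly $V^\tau<V_1$ on $(-\infty,0]$. So $\tau\in\mathcal T$, which is impossible because $\mathcal T$ is open.

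Finally, given a convergent sequence of pairs, normalise the solutions by $U(0)=V(0)=1$. By \eqref{apriori}, every subsequence has a further subsequence converging in $C^1_{loc}$ to a solution for the limiting pair, and the slopes at infinity converge as well. Uniqueness of the ratio now gives continuity.
\end{proof}

\begin{corollary}\label{corprofile}
Take $a=S/d_u$ and $b=S/(\theta d_v)$ in \eqref{interval}. Then $y_k\to0$, and $d_uP_k\to y^+$ and $\theta d_vQ_k\to y^-$ uniformly. For each $\delta>0$,
\begin{equation}\label{profiletail}
kF(1,Q_k)\le C_\delta h_k^\sigma\ \mbox{ on }[\delta,S],\qquad kG(P_k,1)\le C_\delta h_k^\sigma\ \mbox{ on }[-S,-\delta].
\end{equation}
\end{corollary}

\begin{proof}
Any limit in Lemma \ref{leminterval} satisfies $\alpha(S-y_*)=S=\theta\beta(S+y_*)$. Since $\alpha=\theta\beta$, we get $y_*=0$ and $\alpha=1$. Now $P_k$ is bounded away from zero on $[\delta,S]$, and $Q_k$ on $[-S,-\delta]$. So \eqref{profiletail} follows from \eqref{intervalest} and \eqref{doubling}.
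\end{proof}

For \eqref{proto}, take $d_uU$ and $d_vV$ as unknowns and change the unit of length. With $e=d_v/d_u$, the layer problem becomes $U''=2eU^2V+UV^2$, $V''=eU^2V+2UV^2$. By \eqref{theta}, $\frac12<\theta<2$. The continuity in Theorem \ref{thmtheta} gives $\theta\to\frac12$ as $e\to0$, and by symmetry $\theta\to2$ as $e\to\infty$.

\section{Barriers for problem $(P^k)$}

In this section $(u^k,v^k)$ has the regularity of a solution and takes values in $[0,M]^2$, but is only required to satisfy
\begin{equation}\label{onesided}
u^k_t\le d_u\Delta u^k-kF(u^k,v^k),\qquad v^k_t\ge d_v\Delta v^k-kG(u^k,v^k).
\end{equation}
Balls written $B_R$, $B_{R/2}$ and so on have a common fixed centre.

\subsection{Estimates for the minority reactant}
We start with two scalar comparisons.

\begin{lemma}\label{lemscalar}
Let $d\in\{d_u,d_v\}$. Let $Y$ be continuous on $\overline{B_\rho(x_0)}\times[t_0,t_1]$ and $C^{2,1}$ away from the parabolic boundary.
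\begin{itemize}
\item[(a)] If $Y\le M$, $Y(\cdot,t_0)\le0$, and $Y_t\le d\Delta Y$ wherever $Y>0$, then
$$Y(x_0,t)\le CM\exp\big(-\rho/\sqrt{N(t_1-t_0)}\big)\qquad\mbox{for }t_0\le t\le t_1 .$$
\item[(b)] For $\kappa\in(0,1]$ there is $c_\kappa>0$ with the following property. If $Y_t\le d\Delta Y-\Lambda Y^{1-\kappa}$ wherever $Y>0$, with $\Lambda>0$, and $Y\le c_\kappa\big(\Lambda(|x-x_0|^2+t_1-t)\big)^{1/\kappa}$ on the parabolic boundary, then $Y(x_0,t_1)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), compare with $2Me^{d\lambda^2(t-t_0)-\lambda\rho/\sqrt N}\sum_i\cosh(\lambda(x-x_0)_i)$, where $\lambda=(t_1-t_0)^{-1/2}$. In (b), the stated bound $Z$ satisfies $Z_t-d\Delta Z\ge-Cc_\kappa^{\kappa}\Lambda Z^{1-\kappa}$. If $Cc_\kappa^\kappa<1$, then $Y-Z$ has no positive maximum.
\end{proof}

Choose $\eta_k,\tilde\eta_k\in(0,1)$ such that
$$kG(\eta_k,1)=kF(1,\tilde\eta_k)=1/\log k .$$
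By (H1), $\eta_k,\tilde\eta_k\le Ck^{-1/q}$. By \eqref{doubling}, $kG(u^k,v^k)\le C/\log k$ wherever $u^k\le\eta_k$, so below this level $u^k$ has a negligible effect on $v^k$.

\begin{lemma}\label{lemtail}
Let $\ell,R,\tau>0$, and suppose that $v^k\ge\ell$ on $B_R\times[t_k,T]$. Then $u^k\le\eta_k$ on $B_{R/2}\times[t_k+\tau,T]$. If also $u^k(\cdot,t_k)\le\eta_k$ on $B_R$, then $u^k\le\eta_k$ on $B_{R/2}\times[t_k,T]$.
\end{lemma}

\begin{proof}
Fix $\rho>0$ with $4\rho<R$ and $2\rho^2<\tau$. We apply Lemma \ref{lemscalar}(b) twice, on cylinders of radius $\rho$ and height $\rho^2$. For the second assertion the cylinders are cut off at $t=t_k$, where both functions $Y$ below are non-positive.

First let $Y=u^k-k^{-1/(2q)}$ and $\kappa=1$. We may take $\Lambda=kF(k^{-1/(2q)},\ell)\ge ck^{1/2}$, and so $u^k\le k^{-1/(2q)}$ on $B_{R-\rho}$ for $t\ge t_k+\rho^2$ (for $t\geq t_k$ in the second case). In this region let $Y=u^k-\eta_k$. Where $Y>0$, \eqref{doubling} and (H3) give
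$$kF(u^k,v^k)\ge ckF(u^k,1)\ge c(u^k)^{1-\sigma}kG(u^k,1)\ge cY^{1-\sigma}/\log k .$$
Since $k^{-1/(2q)}=o((\log k)^{-1/\sigma})$, the lemma applies with $\kappa=\sigma$ and gives $Y\le0$.
\end{proof}

Near the initial time no lower bound for $v^k$ is known in advance, and we must control the loss of $v^k$ while $u^k$ is being removed.

\begin{lemma}\label{lemclear}
Given $\ell\in(0,M]$ and $\eps\in(0,\ell/2)$, there is $\delta>0$ with the following property. If $R>0$, and $u^k\le\delta$ and $v^k\ge\ell$ on $B_R\times\{t_k\}$, then there are times $t_k'\ge t_k$ with $t_k'-t_k\to0$ such that $u^k\le\eta_k$ and $v^k\ge\ell-\eps$ on $B_{R/2}\times\{t_k'\}$.
\end{lemma}

\begin{proof}
For $\delta\le\frac12$ set
$$\delta_j=(\tfrac34)^j\delta,\quad\Lambda_j=kF(\delta_j/2,\ell/2),\quad\tau_j=\delta_j/(2\Lambda_j),\quad\rho_j=C_1\sqrt{\tau_j}\,\log(1/\delta_j).$$
Here $C_1$ is chosen so that the bound in Lemma \ref{lemscalar}(a), for radius $\rho_j$ and duration $\tau_j$, is at most $\delta_j/4$. By \eqref{doubling} and (H3), with $C_2$ independent of $\delta$, $j$ and $k$,
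\begin{equation}\label{loss}
\tau_j\,kG(2\delta_j,M)\le C_2\delta_j^\sigma .
\end{equation}

Suppose that $u^k\le\delta_j$ and $v^k\ge\ell_j$ on $B_{R_j}$ at a time $s_j$. We use Lemma \ref{lemscalar}(a) three times on $[s_j,s_j+\tau_j]$. First, $u^k\le2\delta_j$ in $B_{R_j-\rho_j}$. Second, taking $Y=\ell_j-kG(2\delta_j,M)(t-s_j)-v^k$, we get
$$v^k\ge\ell_{j+1}:=\ell_j-C_2\delta_j^\sigma-\delta_j/4\qquad\mbox{in }B_{R_j-2\rho_j}.$$
Third, provided $\ell_{j+1}\ge\ell/2$, the function $Y=u^k-\delta_j+\Lambda_j(t-s_j)$ satisfies $Y_t\le d_u\Delta Y$ in this last ball wherever $Y>0$, because $u^k\ge\delta_j/2$ at such points. Hence $u^k\le\delta_{j+1}$ on $B_{R_j-3\rho_j}$ at time $s_j+\tau_j$.

Start from $(s_0,R_0,\ell_0)=(t_k,R,\ell)$, with $\delta$ so small that $\sum_j(C_2\delta_j^\sigma+\delta_j/4)\le\eps$, and stop at the first $j$ with $\delta_j\le\eta_k$. At the earlier steps $kG(\delta_j,1)\ge\max\{1/\log k,\,ck\delta_j^q\}$, so \eqref{loss} gives
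$$\tau_j\le C\delta_j^{\sigma/2}k^{-\sigma/(2q)}\log k .$$
The sums of $\tau_j$ and of $\rho_j$ over these steps therefore tend to $0$ as $k\to\infty$.
\end{proof}

\subsection{Comparison with moving layers}
For $\mu\ge1$ put $\theta_\mu=\theta(F_0/\mu,\mu G_0)$. By Theorem \ref{thmtheta}, $\theta_\mu\to\theta$ as $\mu\to1$. The next lemma takes the place of the conservation law.

\begin{lemma}\label{lembarrier}
Let $\psi\in C^{2,1}(\overline{B_R}\times[t_0,t_1])$, and let $\gamma,\delta>0$ and $\mu>\nu\ge1$ be such that
\begin{equation}\label{psi}
\psi_t\ge\max\{d_u\Delta\psi,d_v\Delta\psi\}+\delta,\qquad|\nabla\psi|^2\le\nu\gamma^2,\qquad|\nabla\psi|^2\ge\gamma^2/\nu\ \mbox{ where }\psi\ge-\delta .
\end{equation}
Let $t_k\in[t_0,t_1)$. Suppose that at each point of the parabolic boundary of $B_R\times(t_k,t_1]$, either
\begin{itemize}
\item[(i)] $d_uu^k\le\psi-\delta$, or
\item[(ii)] $u^k\le\eta_k$ and $\theta_\mu d_vv^k\ge\psi^-+\delta$.
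\end{itemize}
Then $\theta_\mu d_vv^k\ge\psi^--o(1)$ uniformly on $\overline{B_R}\times[t_k,t_1]$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Take $S>\sup|\psi|$. Let $(P_k,Q_k)$ be given by Corollary \ref{corprofile} for the pair $(F/\mu,\mu G)$, with $k/\gamma^2$ in place of $k$. Write $P,P',Q,Q'$ for these functions and their derivatives evaluated at $\psi$. It suffices to prove that
\begin{equation}\label{order}
u^k<P+2\eta_k,\qquad v^k>Q-\tilde\eta_k .
\end{equation}
Since $h_k$ is of order $k^{-1/(p+1)}$, \eqref{profiletail} gives
\begin{equation}\label{below}
Q<\tilde\eta_k\ \mbox{ where }\psi\ge\delta,\qquad P<\eta_k\ \mbox{ where }\psi\le-\delta .
\end{equation}
Also $kF(1,h_k)$ and $kG(h_k,1)$ are at least $ckh_k^p$, which tends to infinity. So $\eta_k,\tilde\eta_k=o(h_k)$ by \eqref{doubling}.

The inequalities \eqref{order} hold on the parabolic boundary, by Corollary \ref{corprofile}. Note that in case (i) we have $\psi\ge\delta$, so that $Q-\tilde\eta_k<0$. If \eqref{order} fails, consider a point of equality at the first time at which it does. Fix $J>1$ with $(1-1/J)^q>\nu/\mu$.

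Suppose that $u^k=P+2\eta_k$ at this point. Then \eqref{onesided} and \eqref{psi} give
$$0\le(\partial_t-d_u\Delta)(u^k-P)\le-kF(u^k,v^k)-\delta P'+\frac\nu\mu\,kF(P,Q).$$
If $Q\ge J\tilde\eta_k$, then $v^k\ge(1-1/J)Q>0$. So $F(u^k,v^k)$ is positive and at least $(1-1/J)^qF(P,Q)$, and the right-hand side is negative. If $Q<J\tilde\eta_k$, then $kF(P,Q)\le C/\log k$. Moreover $Q<h_k$, so $P'\ge c$ by \eqref{intervalest}, and the right-hand side is again negative.

Suppose instead that $v^k=Q-\tilde\eta_k$. Then $Q>0$, so $Q'<0$, and
$$0\le(\partial_t-d_v\Delta)(Q-v^k)\le\delta Q'-\frac{\mu|\nabla\psi|^2}{\gamma^2}\,kG(P,Q)+kG(P+2\eta_k,Q).$$
If $P\ge2J\eta_k$, then $\psi>-\delta$ by \eqref{below}, so $|\nabla\psi|^2\ge\gamma^2/\nu$. Since
$$G(P+2\eta_k,Q)\le(1+1/J)^qG(P,Q)\le(\mu/\nu)G(P,Q),$$
the right-hand side is negative. If $P<2J\eta_k$, the last term is at most $C/\log k$, while $P<h_k$ gives $Q'\le-c$. Every case leads to a contradiction.
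\end{proof}

A first consequence is that a region occupied by $v^k$ cannot be lost instantly.

\begin{corollary}\label{corpersist}
There are $c_0,\tau_0>0$ with the following property. Let $\ell,R>0$ and $t_0\le t_k<t_1\le t_0+\tau_0R^2$. Suppose that $u^k\le c_0\ell$ on $\overline{B_R}\times[t_k,t_1]$, and that $u^k\le\eta_k$ and $v^k\ge\ell$ on $\overline{B_R}\times\{t_k\}$. Then $v^k\ge c_0\ell$ on $B_{R/2}\times[t_k,t_1]$.
\end{corollary}

\begin{proof}
Centre the balls at $0$. Put $H=2N\max\{d_u,d_v\}+1$, $\tau_0=1/(8H)$, $\ell'=\theta_5d_v\ell$ and
$$\psi=\ell'\Big(\frac{|x|^2+H(t-t_0)}{R^2}-\frac12\Big).$$
Where $\psi\ge-\ell'/8$ we have $|x|\ge R/2$. So \eqref{psi} holds with $\gamma=\ell'/R$, $\nu=4$ and $\delta=\min\{\ell'/8,\ell'/R^2\}$. Take $\mu=5$ and $c_0=\min\{\frac19,\theta_5d_v/(4d_u)\}$. Then (i) holds on the lateral boundary and (ii) on the base. Since $\psi\le-\ell'/8$ on $B_{R/2}$, Lemma \ref{lembarrier} gives $v^k\ge\ell/8-o(1)$ there.
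\end{proof}

\section{The limit problem for $(P^k)$ as $k\to\infty$}

\subsection{Existence, uniqueness and approximation of solutions of $(P^{limit})$}

\begin{definition}
Given $w_0\in L^\infty(\R^N)$, a weak solution of $(P^{limit})$ is a bounded measurable function $w$ such that
$$\iint\big(w\zeta_t+\D(w)\Delta\zeta\big)\,dx\,dt=-\int w_0\,\zeta(\cdot,0)\,dx\qquad\mbox{for all }\zeta\in C_c^\infty(\R^N\times[0,\infty)).$$
\end{definition}

Let $I_d$ be the closed interval with endpoints $d_u$ and $d_v$. We quote two classical results; see \cite[Chapters 4 and 6]{Kr}.
\begin{itemize}
\item[(KS)] (Krylov--Safonov.) Bounded classical solutions of $\phi_t=a\Delta\phi+\delta$, with $a$ measurable and $I_d$-valued and $0\le\delta\le1$, satisfy interior H\"older estimates depending only on $N$, $I_d$ and $\sup|\phi|$.
\item[(EK)] (Evans--Krylov.) Let $a_1,a_2:\R^N\times[0,T]\to I_d$ and $\phi_0:\R^N\to\R$ be bounded and smooth, with bounded derivatives. Then $\phi_t=\max\{a_1\Delta\phi,a_2\Delta\phi\}+\delta$, $\phi(\cdot,0)=\phi_0$, has a unique solution with $\phi,\nabla\phi,D^2\phi,\phi_t$ bounded and continuous.
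\end{itemize}

\begin{lemma}\label{lemlimit}
{\rm(a)} For each $w_0\in L^\infty(\R^N)$, problem $(P^{limit})$ has a unique weak solution, which is continuous for $t>0$. If a bounded sequence of data converges almost everywhere, the solutions converge locally uniformly in $t>0$ to the solution with the limiting data.

{\rm(b)} Let $T>0$, and let $\phi_0$ be smooth and equal to a constant $M_1$ outside a compact set. For $\delta\in(0,1)$ there are bounded functions $\phi^\delta\in C^{2,1}(\R^N\times[0,T])$ with $\phi^\delta(\cdot,0)=\phi_0$,
\begin{equation}\label{strict}
\phi^\delta_t>d_u\Delta\phi^\delta\ \mbox{ where }\phi^\delta\ge0,\qquad\phi^\delta_t>d_v\Delta\phi^\delta\ \mbox{ where }\phi^\delta\le0,
\end{equation}
and $\liminf_{|x|\to\infty}\phi^\delta\ge M_1$ uniformly in $t$. As $\delta\to0$ they converge locally uniformly to $\D(w)$, where $w$ is the weak solution with $\D(w_0)=\phi_0$.
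\end{lemma}

\begin{proof}
Let $\omega(x)=\exp(-\sqrt{1+|x|^2})$. Suppose that $Y,\nabla Y,\Delta Y,Y_t$ are bounded on $\R^N\times(0,T)$ and that $Y_t=a\Delta Y+h$ with $a\in I_d$. The identity $\frac{d}{dt}\int\omega|\nabla Y|^2=-2\int Y_t\,{\rm div}(\omega\nabla Y)$ is justified by mollifying in $x$. Since $|\nabla\omega|\le\omega$, the inequalities of Young and Gronwall give
\begin{equation}\label{energy}
\int_0^T\!\!\int\omega\,(Y_t^2+|\Delta Y|^2)\le C_T\Big(\int\omega|\nabla Y(\cdot,0)|^2+\int_0^T\!\!\int\omega h^2\Big).
\end{equation}
For two weak solutions $w,\tilde w$, take $Y=\int_0^t(\D(w)-\D(\tilde w))$. Then $\Delta Y=(w-\tilde w)-(w_0-\tilde w_0)$ and $Y_t=a(w-\tilde w)$ with $a\in I_d$. Hence
\begin{equation}\label{stability}
\int_0^T\!\!\int\omega|w-\tilde w|^2\le C_T\int\omega|w_0-\tilde w_0|^2,
\end{equation}
which proves uniqueness.

We turn to (b). Choose smooth $A_1,A_2:\R\to I_d$ with $A_1=d_v$ on $(-\infty,\delta]$, $A_1=d_u$ on $[2\delta,\infty)$, $A_2=d_v$ on $(-\infty,-2\delta]$ and $A_2=d_u$ on $[-\delta,\infty)$. Set $\phi=\phi_0$ for $t\le0$. Let $\tilde\phi$ be the convolution of $\phi$ with a smooth probability density supported in $\{|x|\le\eps,\ \eps\le t\le2\eps\}$. Because of the delay, (EK) allows us to solve
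$$\phi_t=\max\{A_1(\tilde\phi)\Delta\phi,\ A_2(\tilde\phi)\Delta\phi\}+\delta$$
up to time $T$, extending the time interval by $\eps$ at each step.

This equation has the form $\phi_t=a\Delta\phi+\delta$ with $a\in I_d$. The maximum principle gives $|\phi-\phi_0|\le Ct$. Together with (KS), this yields a modulus of continuity on $\R^N\times[0,T]$ independent of $\eps$ and $\delta$. Choose $\eps$ so small that $|\tilde\phi-\phi|\le\delta$, and call the solution $\phi^\delta$. Then \eqref{strict} holds. Moreover $\phi^\delta_t=d_u\Delta\phi^\delta+\delta$ where $\phi^\delta\ge3\delta$, and $\phi^\delta_t=d_v\Delta\phi^\delta+\delta$ where $\phi^\delta\le-3\delta$. Comparing $M_1-\phi^\delta$ with $C\exp(\pm x_i+t\max I_d)$ gives the behaviour at infinity.

Let $Z$ be a locally uniform limit of $\phi^\delta$ along a sequence $\delta\to0$. By \eqref{energy}, $Z_t$ and $\Delta Z$ are locally square integrable up to $t=0$, and hence so is $D^2Z$. We have $Z_t=d_u\Delta Z$ in $\{Z>0\}$ and $Z_t=d_v\Delta Z$ in $\{Z<0\}$. Almost everywhere on $\{Z=0\}$ the derivatives $Z_t$ and $\nabla Z$ vanish, and therefore so does $D^2Z$. Thus $\partial_t\D^{-1}(Z)=\Delta Z$ almost everywhere, and $\D^{-1}(Z)$ is the weak solution. This proves (b).

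The solutions just constructed obey $|\D(w)|\le\sup|\phi_0|$ and the interior estimates of (KS). Approximating $\D(w_0)$ boundedly and almost everywhere by such $\phi_0$, and using \eqref{stability}, we obtain the rest of (a).
\end{proof}

\subsection{Convergence of solutions of $(P^k)$}
For a family satisfying \eqref{onesided} and $X\in\R^N\times(0,\infty)$, define
$$u^*(X)=\limsup_{k\to\infty,\ X'\to X}u^k(X'),\qquad v_*(X)=\liminf_{k\to\infty,\ X'\to X}v^k(X').$$
Fix $\vartheta\in(0,\theta)$, and consider the upper semicontinuous function
$$z=d_uu^*-\vartheta d_vv_* .$$

\begin{lemma}\label{lemvisc}
We have $u^*v_*=0$. Let $\phi$ be $C^{2,1}$ near $X=(x_0,t_0)$, where $t_0>0$, and suppose that the restriction of $z-\phi$ to $\{t\le t_0\}$ has a local maximum at $X$. Then, at $X$,
$$\phi_t\le d_u\Delta\phi\ \mbox{ if }z>0,\qquad\phi_t\le d_v\Delta\phi\ \mbox{ if }z<0,\qquad\phi_t\le\max\{d_u\Delta\phi,d_v\Delta\phi\}\ \mbox{ if }z=0 .$$
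\end{lemma}

\begin{proof}
A maximum can always be made strict by adding $|x-x_0|^4+(t-t_0)^2$ to $\phi$. Then $z-\phi-j((t-t_0)^+)^2$ has unrestricted local maxima $X_j\to X$, with $z(X_j)\to z(X)$ as $j\to\infty$. The term added to $\phi$ is non-decreasing in $t$, so it suffices to treat unrestricted local maxima. We normalise $\phi(X)=z(X)$.

\smallskip
\noindent{\em Step 1: $z(X)\neq0$.} Near any point where $v_*>0$, Lemma \ref{lemtail} gives $u^k\le\eta_k$, so that $u^*=0$ and $kG(u^k,v^k)\to0$ uniformly. Hence $u^*v_*=0$, $z^+=d_uu^*$ and $z^-=\vartheta d_vv_*$. By the stability of viscosity inequalities \cite[Section 6]{CIL}, $u^*$ is a subsolution of $u_t=d_u\Delta u$ everywhere, and $v_*$ is a supersolution of $v_t=d_v\Delta v$ in the open set $\{v_*>0\}$. This gives the first two inequalities.

\smallskip
In the remaining steps we suppose that $z(X)=0$ and that
\begin{equation}\label{contra}
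\phi_t>\max\{d_u\Delta\phi,d_v\Delta\phi\}\quad\mbox{near }X,
\end{equation}
and derive a contradiction.

\smallskip
\noindent{\em Step 2: $\nabla\phi(X)\ne0$.} Make the maximum strict. Choose $\mu>\nu>1$ with $\theta_\mu>\vartheta$, and put $\gamma=|\nabla\phi(X)|$. Take a closed cylinder with $X$ in its interior, so small that $\gamma^2/\nu\le|\nabla\phi|^2\le\nu\gamma^2$ and \eqref{contra} hold on it. For small $\eps>0$, the function $\psi=\phi-\eps$ satisfies $z<\psi$ on its boundary.

At a boundary point where $v_*=0$ we have $d_uu^*<\psi$. At one where $v_*>0$ we have $\theta_\mu d_vv_*>\psi^-$, and $u^k\le\eta_k$ nearby. By compactness, the hypotheses of Lemma \ref{lembarrier} hold for some $\delta>0$. Hence $\theta_\mu d_vv_*(X)\ge\eps$, which contradicts $z(X)=0$.

\smallskip
\noindent{\em Step 3: $\phi=\chi(t)+j|x-x_0|^4$, with $\chi(t_0)=0<\chi'(t_0)$.} For small $R$, consider the cylinder
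$$\overline{B_R(x_0)}\times[t_0-\tfrac12\tau_0R^2,\ t_0+R^4].$$
On it $z\le CR^4$, and on its base $z\le-cR^2$. Fix $R$ small enough. Then for large $k$ we have $u^k\le c_0R^3$ on the cylinder, while $v^k\ge R^3$ and $u^k\le\eta_k$ on the base. Corollary \ref{corpersist} gives $v_*(X)\ge c_0R^3$, again a contradiction.

\smallskip
\noindent{\em Step 4: the general case.} We follow \cite{BG}. Make the maximum strict, and maximise
$$z(x,t)-\phi(y,t)-j|x-y|^4$$
over $(x,t)$ and $(y,t)$ in a small closed cylinder around $X$ on which \eqref{contra} holds. For large $j$ a maximiser $(x_j,y_j,t_j)$ is interior.

If $x_j\ne y_j$, then $\nabla\phi(y_j,t_j)=4j|x_j-y_j|^2(x_j-y_j)\ne0$, and $z(x,t)-\phi(x-x_j+y_j,t)$ has a local maximum at $(x_j,t_j)$. This is excluded by Step 1 or Step 2.

If $x_j=y_j$, then $\phi(\cdot,t_j)+j|x_j-\cdot|^4$ has a minimum at $x_j$. So $\Delta\phi(x_j,t_j)\ge0$, and $\phi_t(x_j,t_j)>0$ by \eqref{contra}. But $z(x,t)-\phi(x_j,t)-j|x-x_j|^4$ has a local maximum at $(x_j,t_j)$, which is excluded by Step 1 or Step 3.
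\end{proof}

We can now prove one half of the convergence theorem, still assuming only \eqref{onesided}.

\begin{proposition}\label{propone}
Let $\Sigma$ be a closed null set, and let $\hat u,\hat v:\R^N\setminus\Sigma\to[0,M]$ be continuous with $\hat u\hat v=0$. Suppose that for every $x_0\notin\Sigma$ and $\delta>0$ there are $R>0$ and $t_k\to0$ such that
\begin{equation}\label{IC}
u^k\le\hat u(x_0)+\delta,\qquad v^k\ge\hat v(x_0)-\delta\qquad\mbox{on }B_R(x_0)\times\{t_k\}.
\end{equation}
Then $u^*\le w^+$ and $\theta v_*\ge w^-$, where $w$ solves $(P^{limit})$ with $w_0=\hat u-\theta\hat v$.
\end{proposition}

\begin{proof}
Put $z_0=d_u\hat u-\vartheta d_v\hat v=\D(\hat u-\vartheta\hat v)$. We first show that
\begin{equation}\label{initial}
\limsup_{(x,t)\to(x_0,0)}z(x,t)\le z_0(x_0)\qquad\mbox{for }x_0\notin\Sigma .
\end{equation}
By \eqref{IC} and Lemma \ref{lemscalar}(a), $\limsup u^*\le\hat u(x_0)$, which suffices if $\hat v(x_0)=0$. Otherwise $\hat u(x_0)=0$. Let $\ell=\hat v(x_0)/2$ and let $\eps>0$ be small. By \eqref{IC} and Lemma \ref{lemclear}, there are $R>0$ and $t_k'\to0$ with $u^k\le\eta_k$ and $v^k\ge\hat v(x_0)-2\eps$ on $B_{2R}(x_0)\times\{t_k'\}$.

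For small fixed $\tau$, Lemma \ref{lemscalar}(a) gives $u^k\le c_0\ell$ on $\overline{B_R}\times[t_k',\tau]$. Corollary \ref{corpersist} then gives $v^k\ge c_0\ell$ on $B_{R/2}\times[t_k',\tau]$, and Lemma \ref{lemtail} gives $u^k\le\eta_k$ on $B_{R/4}\times[t_k',\tau]$. On this last set $v^k_t\ge d_v\Delta v^k-C/\log k$. One more application of Lemma \ref{lemscalar}(a) yields $\liminf_{(x,t)\to(x_0,0)}v_*\ge\hat v(x_0)-2\eps$, and \eqref{initial} follows.

Let $\phi_0$ be smooth, greater than $z_0$ on $\R^N\setminus\Sigma$, and equal to $M_1=d_uM+1$ outside a compact subset of $\R^N\setminus\Sigma$. Let $\phi=\phi^\delta$ be as in Lemma \ref{lemlimit}(b). We claim that $z<\phi$ for $0<t<T$. This is true for large $|x|$, because $z\le d_uM$. It is true for small $t$, by \eqref{initial} and compactness. If the claim fails, there is therefore a first time $t_0>0$ at which $\kappa:=(z-\phi)(x_0,t_0)\ge0$ for some $x_0$. Choose $x_0$ to maximise $\kappa$.

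If $\kappa=0$, then $z$ and $\phi$ have the same value at $(x_0,t_0)$, and Lemma \ref{lemvisc} contradicts \eqref{strict}. If $\kappa>0$, put
$$\Psi=\phi+\kappa|x-x_0|^2+H(t-t_0),$$
with $H>0$ so large that $\Psi_t>\max\{d_u\Delta\Psi,d_v\Delta\Psi\}$ at $(x_0,t_0)$. For $t_0-\kappa/H<t<t_0$ we have $z-\Psi<\kappa$, and for $t=t_0$ we have $z-\Psi\le\kappa$, with equality at $x_0$. This also contradicts Lemma \ref{lemvisc}, and the claim is proved.

Now let $\delta\to0$, then $\phi_0\to z_0$ boundedly and pointwise outside $\Sigma$, and finally $\vartheta\to\theta$. By Lemma \ref{lemlimit}, $d_uu^*-\theta d_vv_*\le\D(w)$. Since $u^*v_*=0$, this is the assertion.
\end{proof}

It remains to describe the initial layer. Non-negative solutions of
\begin{equation}\label{kinetics}
\dot u=-F(u,v),\qquad\dot v=-G(u,v)
\end{equation}
are non-increasing. They are unique while they stay in the open quadrant, and constant once they reach an axis. Each therefore converges to a point $\Pi(u(0),v(0))$ on an axis.

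Every point on the axes is a stable equilibrium. For the origin this follows from monotonicity. Near $(0,\ell)$ with $\ell>0$, (H3) gives $0\le dv/du\le Cu^{\sigma-1}$, which is integrable at $u=0$. The other axis is symmetric. Stability, together with continuous dependence in the open quadrant, shows that $\Pi$ is continuous.

\begin{theorem}\label{thmmain}
Let $N\ge1$ and $d_u,d_v>0$, assume (H1)--(H4), and let $(u^k,v^k)$ be any solutions of $(P^k)$. Let $\theta$ be given by \eqref{theta}, let $(\hat u,\hat v)=\Pi(u_0,v_0)$, and let $w$ be the weak solution of $(P^{limit})$ with $w_0=\hat u-\theta\hat v$. Then, as $k\to\infty$,
$$u^k\to w^+\quad\mbox{and}\quad v^k\to w^-/\theta\qquad\mbox{locally uniformly in }\R^N\times(0,\infty),$$
and $k(F-\theta G)(u^k,v^k)\to0$ in the sense of distributions on $\R^N\times(0,\infty)$.
\end{theorem}

\begin{proof}
Let $x_0\notin\Sigma$ and $\delta>0$. We claim that, at suitable times $t_k\to0$, the pair $(u^k,v^k)$ is within $\delta$ of $(\hat u,\hat v)(x_0)$ on a fixed ball around $x_0$. If $(u_0,v_0)(x_0)$ lies on an axis, take $t_k=0$.

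Otherwise, choose $\tau$ and a closed ball $B\subset\R^N\setminus\Sigma$ centred at $x_0$ with the following property: for $x\in B$, the solution of \eqref{kinetics} starting from $(u_0,v_0)(x)$ stays in the open quadrant up to time $\tau$, and is then within $\delta/2$ of $(\hat u,\hat v)(x_0)$. If $x_k\to x$ in $B$, the functions $(u^k,v^k)(x_k+y/\sqrt k,\,t/k)$ solve the system with $k=1$, and their data converge boundedly and locally uniformly to the constant $(u_0,v_0)(x)$. By Duhamel's formula they are precompact for locally uniform convergence on $t\geq0$, and any limit is a bounded mild solution with these constant data. Such a solution is continuous in $t$ in the supremum norm. By Gronwall's inequality and local Lipschitz continuity, it agrees with the solution of \eqref{kinetics} up to time $\tau$. The claim follows with $t_k=\tau/k$.

Proposition \ref{propone} now gives $u^*\le w^+$ and $\theta v_*\ge w^-$. Exchanging the two reactants replaces $\theta$ by $1/\theta$ and $w$ by $-w/\theta$. With the corresponding notation, it gives $\theta v^*\le w^-$ and $u_*\ge w^+$. So the upper and lower relaxed limits agree, which is locally uniform convergence. The last assertion follows by passing to the limit in
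$$(u^k-\theta v^k)_t-\Delta(d_uu^k-\theta d_vv^k)=-k(F-\theta G)(u^k,v^k).$$
\end{proof}

In \eqref{proto} we have $F-\theta G=(2-\theta)u^2v-(2\theta-1)uv^2$. The last assertion of the theorem therefore gives the proportion of the two products stated in the Introduction.

\subsection{Power-law kinetics}
Since Proposition \ref{propone} needs only differential inequalities, it also applies to reaction terms of different orders.

\begin{theorem}\label{thmpower}
Let $F,G,r,s$ be as in \eqref{power}. Let the data $u_0,v_0\ge0$ be bounded, continuous and independent of $k$, with $u_0v_0=0$, $u_0\not\equiv0$ and $v_0\not\equiv0$. As $k\to\infty$, solutions of $(P^k)$ behave as follows, locally uniformly in $\R^N\times(0,\infty)$.
\begin{itemize}
\item[(i)] If $r=s>0$, the conclusion of Theorem \ref{thmmain} holds, with $\theta$ given by \eqref{thetapower}. We have $\theta_0=1$ if $r=1$ or $m_1=m_4$, and $\theta_0=\sqrt{m_2/m_3}$ if $r=2$.
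\item[(ii)] If $r>\max\{s,0\}$, then $u^k\to0$ and $v^k\to e^{td_v\Delta}v_0$.
\item[(iii)] If $s>\max\{r,0\}$, then $u^k\to e^{td_u\Delta}u_0$ and $v^k\to0$.
\item[(iv)] If $r<0$ and $s<0$, then $u^k\to0$ and $v^k\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Here $F$ and $G$ have the same degree, and $G/F=(\kappa_2/\kappa_1)(u/v)^{r-1}$. So (H1)--(H3) hold with $\sigma=\min\{r,1\}$. Let $(U,V)$ solve $(P^{layer})$ for $\kappa_1=\kappa_2=d_u=d_v=1$, with ratio $\theta_0$. Then $(AU(\lambda\xi),V(\lambda\xi))$ solves it for general coefficients if $A^r=\kappa_1d_v/(\kappa_2d_u)$ and $\lambda^2=\kappa_2A^{m_3}/d_v$. This gives \eqref{thetapower}.

If $r=1$, then $U''=V''$. If $m_1=m_4$, then $\theta_0=1/\theta_0$ by symmetry. If $r=2$, the quantity $m_3U'^2+m_2V'^2-2U^{m_3}V^{m_2}$ is constant. Its last term equals $-2UU''=-2VV''$, and so vanishes at $\pm\infty$ by \eqref{apriori}.

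(ii) For $\Lambda>0$ let $F^\Lambda=\kappa_1u^{m_1}\min\{v^{m_2},\Lambda v^{m_2+r-s}\}\le F$. Near the origin $F^\Lambda$ equals $\Lambda\kappa_1u^{m_1}v^{m_2+r-s}$, and on bounded sets it is comparable to this monomial. By (i), the pair $(F^\Lambda,G)$ satisfies (H1)--(H3), and its ratio is $\theta^\Lambda=c\Lambda^{1/r}$. The solutions satisfy \eqref{onesided} for this pair, and \eqref{IC} with $t_k=0$. Hence
$$u^*\le\theta^\Lambda(w^\Lambda)^+,\qquad v_*\ge(w^\Lambda)^-,$$
where $w^\Lambda$ solves $(P^{limit})$ with data $u_0/\theta^\Lambda-v_0$. By Lemma \ref{lemlimit}(a), $w^\Lambda\to-e^{td_v\Delta}v_0<0$ as $\Lambda\to\infty$. Thus $u^*=0$ and $v_*\ge e^{td_v\Delta}v_0$. The maximum principle gives $v^k\le e^{td_v\Delta}v_0$. Part (iii) is symmetric.

(iv) Since $s<0$, we have $m_4>m_2+1$. For small $c$, the function $ck^{-1/(m_4-1)}e^{-t}e^{td_v\Delta}v_0$ is a subsolution of $v_t=d_v\Delta v-k\kappa_2M^{m_3}v^{m_4}$, and so lies below $v^k$. For any $\delta>0$, on compact subsets of $\{t>0\}$ we therefore have
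$$kF(u^k,v^k)\ge c\,\delta^{m_1}k^{-s/(m_4-1)}\to\infty\qquad\mbox{wherever }u^k>\delta .$$
Lemma \ref{lemscalar}(b), with $Y=u^k-\delta$ and $\kappa=1$, gives $u^k\to0$. In the same way, $r<0$ gives $v^k\to0$.
\end{proof}

\section{Long-time behaviour for $(P^k)$ with $k$ fixed}

As in \cite{HHP,CH}, Kamin's rescaling \cite{Ka} turns the limit $k\to\infty$ into a limit $t\to\infty$. Because our convergence is locally uniform, we need neither spatial averages nor a subsequence of times.

\begin{theorem}\label{thmlong}
Assume (H1)--(H3), fix $k>0$, and let $(u,v)$ be a solution of $(P^k)$. Suppose that $(u,v)(lx,0)$ converges to $(u_\infty,v_\infty)(x)$ as $l\to\infty$, locally uniformly outside a closed cone of measure zero. Let $(\hat u,\hat v)=\Pi(u_\infty,v_\infty)$. Then the solution of $(P^{limit})$ with $w_0=\hat u-\theta\hat v$ has the form $w=f(x/\sqrt t)$, and
$$u(y\sqrt t,t)\to f^+(y),\qquad v(y\sqrt t,t)\to f^-(y)/\theta\qquad\mbox{as }t\to\infty,$$
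locally uniformly in $y\in\R^N$.
\end{theorem}

\begin{proof}
The function $w_0$ is homogeneous of degree zero, so $w$ is self-similar by uniqueness. The pair $(u,v)(lx,l^2t)$ solves the system with rate $kl^2$, and its data satisfy (H4) as $l\to\infty$. Apply Theorem \ref{thmmain} at time $1$, and put $l=\sqrt t$.
\end{proof}

\begin{corollary}\label{corline}
Let $N=1$. Suppose that the data tend to $(U_0,0)$ as $x\to-\infty$ and to $(0,V_0)$ as $x\to+\infty$, where $U_0,V_0>0$. Then Theorem \ref{thmlong} holds with
$$f(y)=\begin{cases}
U_0\Big(1-\dfrac{\int_{-\infty}^ye^{-\xi^2/4d_u}\,d\xi}{\int_{-\infty}^ae^{-\xi^2/4d_u}\,d\xi}\Big),&y\le a,\\[14pt]
-\theta V_0\Big(1-\dfrac{\int_y^\infty e^{-\xi^2/4d_v}\,d\xi}{\int_a^\infty e^{-\xi^2/4d_v}\,d\xi}\Big),&y>a,
\end{cases}$$
where $a$ is the unique root of
\begin{equation}\label{root}
d_uU_0\int_a^\infty e^{(a^2-\xi^2)/4d_v}\,d\xi=\theta d_vV_0\int_{-\infty}^ae^{(a^2-\xi^2)/4d_u}\,d\xi .
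\end{equation}
The sign of $a$ is that of $\sqrt{d_u}\,U_0-\theta\sqrt{d_v}\,V_0$. For the power laws \eqref{power} with $r=s>0$, it is the sign of
$$(d_u/d_v)^{\frac1r-\frac12}\,U_0-\theta_0(\kappa_1/\kappa_2)^{1/r}V_0 .$$
\end{corollary}

\begin{proof}
The substitutions $\xi=a\pm\xi'$ show that, as $a$ increases, the left side of \eqref{root} decreases from $\infty$ to $0$ and the right side increases from $0$ to $\infty$. So the root is unique, and evaluation at $a=0$ gives its sign. The function $f(x/\sqrt t)$ solves the appropriate heat equation on each side of $x=a\sqrt t$, and \eqref{root} says that $\D(f)$ is $C^1$ at $a$. It is therefore the weak solution, as in \cite{CH}. The last statement follows from \eqref{thetapower}.
\end{proof}

Thus increasing $d_u/d_v$ favours invasion by $A$ when $r<2$, which includes the classical case $r=1$. It has no effect on the direction of invasion when $r=2$, and it favours invasion by $B$ when $r>2$.

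\end{document}
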